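# Existence and uniqueness of particle quantization in de Sitter spacetimes of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the unitary representations that extend the algebra of observables of a free particle, for every future complete, locally de Sitter spacetime with the maximal number of Killing vectors. In three or more dimensions an extension exists exactly when the spacetime is an open part of the hyperboloid and carries no Aharonov–Bohm flux. It is then unique, and it needs no additional states exactly when almost all timelike geodesics meet the spacetime. In two dimensions the extensions correspond to solutions of a trigonometric moment problem. We also find the sharp dimension of the missing part of infinity at which essential self-adjointness is lost. The known nonuniqueness on the planar spacetime occurs only in two dimensions.

## I. INTRODUCTION

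Piechocki [1], continuing work with Jorjadze [2], compared a free particle on the two-dimensional de Sitter hyperboloid with a particle on its geodesically incomplete planar half. For the plane he obtained a circle of inequivalent essentially self-adjoint representations of the $sl(2,\mathbb R)$ algebra of observables. He suggested that quantization prefers complete spacetimes, and that the difficulty recurs in four dimensions and for removable singularities in general. Our aim is to determine, in every dimension and for every topology of the future boundary, whether a quantum system exists and how many there are.

Other work has treated particular spacetimes. The complete hyperboloid was quantized in all dimensions in [3]. In [4] the plane was quantized by discarding the observable whose flow is incomplete, and the same strategy was proposed for four dimensions. The circle of representations integrates to the principal series of the universal covering of $SL(2,\mathbb R)$ [4,5], and it also appears in field theory [6,7]. The realization of the principal series on $\mathbb R^n$ is standard [8]. These works construct representations, but do not classify the extensions of the observables on a general incomplete spacetime.

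For the translation algebra on a domain, the analogous extension problem is that of Segal and Fuglede [9]. Nelson [10], Reeh [11], and Jorgensen and Tian [12] gave examples in which coverings or fluxes obstruct integration. We use their idea of transporting wave functions along paths, which on the classical side goes back to Palais [13].

We set $\hbar$ and the de Sitter radius equal to one. The spacetime dimension is $n+1\ge2$. The hyperboloid $V_h$ consists of the points $y=(\cot\eta,\ \omega/\sin\eta)$ of Minkowski space, and its metric is
$$ds^2=\frac{d\eta^2-d\omega^2}{\sin^2\eta},\qquad 0<\eta<\pi,\quad \omega\in S^n. \tag{1.1}$$
Future infinity is the sphere $\eta=0$. The planar spacetime $V_p\subset V_h$ has the metric
$$ds^2=dt^2-e^{2t}dx^2,\qquad (t,x)\in\mathbb R\times\mathbb R^n. \tag{1.2}$$

We call a connected, time-oriented spacetime $V$ *admissible* if

(i) it is locally isometric to $V_h$;

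(ii) its timelike geodesics are future complete;

(iii) it has $(n+1)(n+2)/2$ independent Killing vector fields.

Condition (iii) says that the algebra of observables is the same as on $V_h$. Given (i), it is automatic for simply connected spacetimes and for open subsets of $V_h$.

Section II finds the phase space of every admissible spacetime. Section III states the classification, and the Appendices contain the proofs.

## II. CLASSICAL DYNAMICS

Let $G$ be the simply connected group with Lie algebra $\mathfrak g=so(1,n+1)$. It acts on $V_h$ by isometries and on $S^n$ by Möbius transformations. We use the same letter for an element of $\mathfrak g$ and for its vector fields.

### A. Future boundary

The future of $y=(\eta,\omega)$ is
$$I^+(y)=\{(\eta',\omega'):\ \operatorname{dist}(\omega,\omega')<\eta-\eta'\}. \tag{2.1}$$
It ends on the open ball $B(y)\subset S^n$ with center $\omega$ and radius $\eta$.

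An admissible spacetime has a local isometry $\Phi:V\to V_h$ preserving time orientation (App. A). A point of the *future boundary* $\Sigma$ is a point $\xi\in S^n$ together with the germ at $\xi$ of a continuous local inverse $s:I^+(y)\to V$ of $\Phi$, where $\xi\in B(y)$. Let $\delta:\Sigma\to S^n$ be the map that forgets the germ.

**Proposition.**

(a) $\Sigma$ is a connected manifold and $\delta$ is a local diffeomorphism. Every such pair $(\Sigma,\delta)$ arises from an admissible spacetime.

(b) Inextendible timelike geodesics of $V$ correspond bijectively to pairs consisting of $\sigma\in\Sigma$ and a timelike geodesic of $V_h$ ending at $\delta(\sigma)$.

(c) $V$ is isometric to an open subset of $V_h$ if and only if $\delta$ is injective.

This is a version of the correspondence between de Sitter spacetimes and conformally flat manifolds [14,15]. Appendix A proves it in the form we need.

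In case (c) we regard $\Sigma$ as a subset of $S^n$ and put $E:=S^n\setminus\Sigma$. The timelike geodesics of $V_h$ that miss $V$ are exactly those ending in $E$. For $V_h$ the set $E$ is empty, and for $V_p$ it is one point.

### B. Phase space and observables

Consider a particle of mass $m>0$, and write $\kappa=m$ for the parameter of [1]. In the coordinates (1.2) the momentum $p$ is conserved, and
$$x(t)=q-\frac{e^{-2t}p}{\varepsilon+m},\qquad \varepsilon:=\sqrt{m^2+e^{-2t}p^2}. \tag{2.2}$$
At fixed $t$ the difference $x-q$ is a gradient in $p$. Thus the end point $q$ and the momentum $p$ are canonical coordinates on the space of trajectories.

The dynamical integrals are
$$p_i,\qquad x_ip_j-x_jp_i,\qquad K=x\cdot p+\varepsilon,\qquad M_i=2x_iK-(x^2-e^{-2t})p_i .$$
Letting $t\to\infty$ puts all of them in the form
$$J_X=p\cdot X(q)+\frac{\kappa}{n}\operatorname{div}X(q),\qquad X\in\mathfrak g. \tag{2.3}$$

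Replacing the volume form $dq$ by $e^udq$ preserves (2.3), after the canonical shift $p\to p-(\kappa/n)du$. We use the round volume form. The values of the $J_X$ determine $p$ at each end point, so the descriptions in different planar patches agree. By part (b) of the Proposition, the phase space of $V$ is therefore
$$\Gamma=T^*\Sigma , \tag{2.4}$$
and the observables are (2.3), with $X$ lifted to $\Sigma$ by $\delta$.

## III. QUANTIZATION

### A. Operators and their extensions

The observables (2.3) are linear in $p$, so we quantize them by symmetrization, as in [1]. We allow Aharonov–Bohm fluxes by fixing a flat Hermitian line bundle $L$ on $\Sigma$. Put $\mathcal H=L^2(\Sigma,L)$ and $\Omega_c=C_c^\infty(\Sigma,L)$, with the scalar product antilinear in its first argument. The operators are
$$\hat J_X=-i\left(\nabla_X+\lambda\operatorname{div}X\right),\qquad \lambda=\frac12+\frac{i\kappa}{n}. \tag{3.1}$$
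They are symmetric on $\Omega_c$ and leave it invariant. For $n=1$ they are the operators (3.2)–(3.4) of [1].

On $S^n$ they generate the principal series
$$(\rho(g)f)(\xi)=|\operatorname{Jac}g^{-1}(\xi)|^{\lambda}f(g^{-1}\xi),\qquad \rho(\exp tX)=e^{-it\hat J_X}. \tag{3.2}$$
For $n=1$ the same formula defines $\rho$ on the universal covering $\mathbb R$ of the circle.

We use two notions of quantization.

An *essentially self-adjoint representation* is a space $\Omega$ of smooth sections, with $\Omega_c\subset\Omega\subset\mathcal H$, on which every $\hat J_X$ is essentially self-adjoint and which every $\hat J_X$ leaves invariant. This is the notion of [1]. Smoothness is no restriction: symmetric extensions act by (3.1) in the sense of distributions, so invariance puts all derivatives in $L^2_{\rm loc}$. We identify two representations if their operators have the same closures. A representation is *integrable* if these closures generate a unitary representation of $G$.

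A *completion* is a strongly continuous unitary representation $U$ of $G$ on a Hilbert space $\mathcal K\supset\mathcal H$ such that

- the generator $A_X$ of $U(\exp tX)=e^{-itA_X}$ extends $\hat J_X|_{\Omega_c}$, for every $X$;
- the span of $U(G)\mathcal H$ is dense in $\mathcal K$.

We identify two completions if a unitary intertwiner between them is the identity on $\mathcal H$. A completion may add states, just as an extension of spacetime may add trajectories.

Integrable representations are the same as completions with $\mathcal K=\mathcal H$. Indeed, for such a completion the span of $U(G)\Omega_c$ is invariant under $U(G)$ and all $A_X$, and hence is a core for each $A_X$.

### B. Quantum dynamics in three and more dimensions

**Theorem 1.** *Let $V$ be admissible and $n\ge2$.*

*(a) A completion exists if and only if $V$ is isometric to an open subset of $V_h$ and $L$ has trivial holonomy.*

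*(b) The completion is unique. It is the representation $\rho$ on $L^2(S^n)$.*

*(c) An integrable representation exists if and only if, in addition, $E$ has measure zero. Equivalently, almost every timelike geodesic of $V_h$ meets $V$.*

The proof is in Appendix B. It applies unchanged to $\kappa=0$. It also applies to particles with spin, where functions on $S^n$ are replaced by sections of a homogeneous Hermitian vector bundle.

No regularity of $E$ is assumed. Thus the quantum observables detect exactly whether the singularity of $V$ can be removed by extension to $V_h$.

### C. Quantum dynamics in two dimensions

For $n=1$, $\Sigma$ is either a finite covering of the circle or an interval in its universal covering, with angular coordinate $\beta$. If $\Sigma$ is a circle or the whole line, all flows are complete. Then $\Omega_c$ is a core for every $\hat J_X$, and there is exactly one completion, acting on $\mathcal H$.

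To describe the other cases, let $\mathcal H_\alpha$ be the Hilbert space of functions on $\mathbb R$ satisfying $\psi(\beta)=e^{i\alpha}\psi(\beta+2\pi)$, with the $L^2$ norm over one period. Let $\rho_\alpha$ be the action (3.2) on $\mathcal H_\alpha$.

**Theorem 2.** *Let $n=1$, and let $\Sigma\subset\mathbb R$ be an interval of length $\ell\in(0,\infty]$.*

*(a) Completions correspond bijectively to probability measures $\mu$ on $\mathbb R/2\pi\mathbb Z$ satisfying*
$$\int e^{ik\alpha}d\mu(\alpha)=0\qquad\text{for all integers } k \text{ with } 0<2\pi|k|<\ell. \tag{3.3}$$
*The completion is $\int^\oplus\rho_\alpha\,d\mu(\alpha)$, and $\mathcal H$ is embedded in it by*
$$(Zf)_\alpha(\beta)=\sum_{j\in\mathbb Z}e^{ij\alpha}f(\beta+2\pi j). \tag{3.4}$$

*(b) Suppose $\Sigma\ne\mathbb R$. An essentially self-adjoint representation exists if and only if $\ell$ is a finite integer multiple of $2\pi$. For $\Sigma=(0,\ell)$, all such representations are*
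$$\Omega_\alpha=\{\psi\in C^\infty[0,\ell]:\ \psi^{(j)}(0)=e^{i\alpha}\psi^{(j)}(\ell),\ j\ge0\},\qquad 0\le\alpha<2\pi. \tag{3.5}$$
*They are integrable and pairwise inequivalent.*

The proof is in Appendix C. For $V_p$ we have $\ell=2\pi$, so (3.3) is empty and the point masses give the family of [1]. That family is therefore exhaustive, and every completion of the plane is a direct integral of its members.

### D. Essential self-adjointness

We now drop the requirement of integrability. The next two theorems are proved in Appendix D.

**Theorem 3.** *Let $n\ge2$, and let $E\subset S^n$ be closed.*

*(a) Suppose that $\delta$ is a covering of $S^n\setminus E$ and that $E$ has zero $(n-1)$-dimensional Hausdorff measure. Then, for every $L$, all $\hat J_X$ are essentially self-adjoint on $\Omega_c$. In particular, there is exactly one essentially self-adjoint representation.*

*(b) Suppose that $\Sigma=S^n\setminus E$, that $L$ is trivial, and that $E$ has Hausdorff dimension greater than $n-1$. Then some $\hat J_X$ is not essentially self-adjoint on $\Omega_c$.*

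The boundary of $V_p$ is $\mathbb R^n$, which carries no flux. Theorems 1 and 3 give the following consequence.

**Corollary.** *In every spacetime dimension at least three, $V_p$ has exactly one essentially self-adjoint representation of the full algebra $so(1,n+1)$. It is integrable and coincides with the representation for $V_h$.*

Essential self-adjointness does not imply the existence of a completion. Take $E$ to be a round $S^{n-2}$, and take either a nontrivial covering or a nontrivial flux around $E$. Theorem 3(a) applies, but Theorem 1 excludes a completion in any Hilbert space. These are de Sitter versions of the examples in [10–12].

At the critical dimension $n-1$ nonuniqueness returns. Let $Q\subset S^n$ be the equator and let $E\subsetneq Q$ be closed. A *phase jump* is a locally constant function $\phi:O\to U(1)$ such that

- $O$ is open and of full measure in $Q$;
- $O$ contains $Q\setminus E$, and $\phi=1$ there.

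We identify phase jumps that agree almost everywhere.

**Theorem 4.** *Let $n\ge2$, let $\Sigma=S^n\setminus E$ with $E\subsetneq Q$ closed, and let $L$ be trivial. Essentially self-adjoint representations correspond bijectively to phase jumps, through the condition*
$$f^+=\phi f^- \tag{3.6}$$
*on the two boundary values at $Q$. Only $\phi=1$ is integrable. The representation is unique if and only if $E$ has empty interior in $Q$.*

## IV. CONCLUSIONS

Some consequences of the classification are collected below. In each row $L$ is trivial.

| Future boundary | Essentially self-adjoint representations | Integrable ones | Completions |
|---|---|---|---|
| Planar, $n=1$ | a circle | all | all probability measures on a circle |
| Planar, $n\ge2$ | one | one | one |
| Sphere minus a closed ball of $Q$, $n\ge2$ | all phase jumps | one | one |
| Nontrivial covering of $S^n\setminus S^{n-2}$, $n\geq2$ | one | none | none |

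The ambiguity found in [1] has two causes special to $n=1$. A missing point separates the boundary locally, and the complete boundary is not simply connected. Both causes disappear in higher dimensions. In particular, the four-dimensional planar spacetime is geodesically incomplete, yet all ten observables are essentially self-adjoint and integrate uniquely. There is no need to discard the incomplete Killing fields.

Quantizing only the complete Killing fields, as in [1,4], retains a part common to all completions. By Eq. (B1) below, applied along any complete flow on $\Sigma$, every completion acts on $\mathcal H$ by transport along that flow.

Our results concern the quantization (3.1), in which wave functions depend on the future end point of the trajectory. Within it, completions and integrable representations are classified for all admissible spacetimes. For $n\ge2$, the non-integrable representations are classified only in the settings of Theorems 3(a) and 4. We leave their classification for a general boundary open.

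## APPENDIX A: FUTURE BOUNDARY AND TRAJECTORIES

**The map $\Phi$.** Local isometries of $V_h$ extend to elements of $O(1,n+1)$. Hence the universal covering of $V$ has a developing map to $V_h$ preserving time orientation. By (iii), its holonomy fixes every Killing field, and so lies in the centralizer $\{\pm1\}$ of $\mathfrak g$. The element $-1$ reverses time orientation. The holonomy is therefore trivial, and the developing map descends to $\Phi:V\to V_h$.

The exponential map of $V_h$ at $y$ takes the open future cone diffeomorphically onto $I^+(y)$. By (ii), the exponential map of $V$ at a point $a$ is defined on the whole future cone. This gives a local inverse $s_a:I^+(\Phi a)\to V$. Let $F_a$ be its image, and let $\Sigma_a\cong B(\Phi a)$ be the set of its germs.

Two local inverses that agree at one point agree on any connected common domain containing it. We use this fact throughout.

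**Part (a).** Let $s$ be a local inverse on $I^+(y)$, and let $\xi\in B(y)$. Choose $y'\in I^+(y)$ with $\xi\in B(y')$. Then $s=s_a$ on $I^+(y')$, where $a=s(y')$. Thus the charts $\Sigma_a$ cover $\Sigma$.

Distinct germs at $\xi$ are represented on a common set $I^+(y)$ by inverses that agree nowhere. Hence $\Sigma$ is Hausdorff.

The open sets $F_a$ cover $V$, and $b\in F_a$ implies $\Sigma_b\subset\Sigma_a$. It follows that countably many charts cover $\Sigma$. It also follows that the component containing $\Sigma_b$ is a locally constant function of $b$. Since $V$ is connected, so is $\Sigma$.

Conversely, suppose $(\Sigma,\delta)$ is given. Let $V$ be the set of $(\eta,\sigma)\in(0,\pi)\times\Sigma$ for which $\delta$ has a local inverse through $\sigma$ defined near the closure of $B(\eta,\delta\sigma)$. This set is open. It is connected because its fibers over $\Sigma$ are nonempty intervals. Pull back the metric and the Killing fields by $\Phi(\eta,\sigma)=(\eta,\delta\sigma)$.

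By (2.1), the local inverse of $\delta$ attached to $(\eta,\sigma)$ lifts all of $I^+(\eta,\delta\sigma)$ to $V$. Hence $V$ is future complete. These lifts also identify its future boundary with $\Sigma$.

**Part (b).** A timelike geodesic through $a$ projects to a geodesic of $V_h$ with end point $\xi\in B(\Phi a)$. It determines the germ of $s_a$ at $\xi$, independently of the choice of $a$ on the geodesic.

Conversely, a germ at $\xi$ lifts the final part of any timelike geodesic ending at $\xi$. The lift has a unique inextendible continuation. The two constructions are inverse to each other.

**Part (c).** Two local isometries $V\to V_h$ differ by an isometry of $V_h$, so $V$ embeds exactly when $\Phi$ is injective. If $\Phi$ is injective, there is at most one germ at each $\xi$.

If $\delta$ is injective and $\Phi a=\Phi b=y$, then $s_a$ and $s_b$ have the same germs. They therefore agree on $I^+(y)$. Approaching $y$ along a timelike geodesic gives $a=b$. ∎

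## APPENDIX B: COMPLETIONS IN THREE AND MORE DIMENSIONS

Let $Y$ be the universal covering of $S^n$. Thus $Y=S^n$ for $n\ge2$ and $Y=\mathbb R$ for $n=1$. The connected group $G$ acts transitively on the simply connected space $Y$, so its stabilizers are connected.

**Lemma 1.** *Let $U$ be a strongly continuous unitary representation of $G$ on $\mathcal K$, with generators $A_X$. Let $O\subset Y$ be nonempty, open and connected. Suppose $\iota:C_c^\infty(O)\to\mathcal K$ is an $L^2$-isometry into the domains of all $A_X$, with $A_X\iota=\iota\hat J_X$. Then $\iota$ has a unique linear extension $T:C_c^\infty(Y)\to\mathcal K$ satisfying $T\rho(g)=U(g)T$.*

*Proof.* Suppose that $\rho(\exp tX)f$ is supported in $O$ for $0\le t\le1$. The derivative of $e^{itA_X}\iota\rho(\exp tX)f$ is zero, and hence
$$U(\exp X)\iota f=\iota\rho(\exp X)f. \tag{B1}$$

Now let $\xi\in O$ and $g\xi\in O$. The open set $\{h\in G:h\xi\in O\}$ fibers over $O$ with connected fibers, so it is connected. Within it, the identity can be joined to $g$ by finitely many arcs $t\mapsto\exp(tX)h$. Indeed, the set of points reachable in this way is both open and closed.

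By compactness, a neighborhood of $\xi$ stays in $O$ along the whole path. Apply (B1) to each arc, and then use a partition of unity. This gives
$$U(g)\iota f=\iota\rho(g)f,\qquad f\in C_c^\infty(O\cap g^{-1}O). \tag{B2}$$

On $C_c^\infty(gO)$ define $T_g=U(g)\iota\rho(g)^{-1}$. Equation (B2), applied to $h^{-1}g$, shows that $T_g=T_h$ on $C_c^\infty(gO\cap hO)$. The sets $gO$ cover $Y$, so a partition of unity joins the $T_g$ into one linear map $T$. It is equivariant by construction. It is unique because the spaces $C_c^\infty(gO)$ span $C_c^\infty(Y)$. ∎

Equivariance has an immediate consequence:
$$\langle Tf_1,Tf_2\rangle=\langle f_1,f_2\rangle\quad\text{if some } g\in G \text{ moves both supports into } O. \tag{B3}$$

**Proof of Theorem 1.** Suppose that a completion is given. Choose $\sigma\in\Sigma$ and a unit vector $v\in L_\sigma$. Let $N$ be a small connected neighborhood of $\sigma$ on which $\delta$ is injective and $v$ extends to a parallel section $e$.

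Apply Lemma 1 with $O=\delta(N)$, taking $\iota f=(f\circ\delta)e$ on $N$ and zero elsewhere. Call the resulting map $T_v$. The uniqueness in Lemma 1 shows that $T_v$ is independent of $N$ and unchanged by parallel transport of $v$. It also gives $T_{cv}=cT_v$ for $|c|=1$.

Since $T_v\ne0$, every holonomy of $L$ equals one. Trivialize $L$ by a parallel unit section. All the local maps then coincide with a single map $T$.

If $\delta\sigma_1=\delta\sigma_2$ with $\sigma_1\ne\sigma_2$, choose disjoint neighborhoods of these points with the same image. For nonzero $f$ supported in that image, $Tf$ equals the lift of $f$ to each neighborhood. This is impossible, because the lifts are nonzero and orthogonal. Thus $\delta$ is injective, and $V$ embeds in $V_h$ by the Proposition.

Next we show that $T$ is isometric. Any proper compact subset of $S^n$ can be moved into $O$ by a dilatation, with repelling point outside the subset and attracting point in $O$. A partition of unity splits any two test functions into pieces supported in balls of radius less than $\pi/2$. Two such balls do not cover the sphere, so (B3) applies to every pair of pieces.

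Hence $T$ extends to an isometric intertwiner $L^2(S^n)\to\mathcal K$ that is the identity on $\mathcal H$. Its range is closed and invariant and contains $\mathcal H$, so it is all of $\mathcal K$. This proves necessity in (a), and also (b).

Conversely, if $\Sigma\subset S^n$ and $L$ is trivial, then $\rho$ is a completion, because the translates of $\Omega_c$ span $C^\infty(S^n)$. It acts on $\mathcal H$ itself exactly when $L^2(\Sigma)=L^2(S^n)$. This proves (c). ∎

## APPENDIX C: REPRESENTATIONS IN TWO DIMENSIONS

**Proof of Theorem 2(a).** Put $(\tau f)(\beta)=f(\beta+2\pi)$. Then $\tau=\rho(z)$ for a central element $z\in G$.

For any probability measure $\mu$, the map (3.4) is equivariant on $C_c^\infty(\mathbb R)$. Direct calculation gives
$$\langle Zf_1,Zf_2\rangle=\sum_{k\in\mathbb Z}c_k\langle f_1,\tau^kf_2\rangle,\qquad c_k=\int e^{ik\alpha}d\mu(\alpha). \tag{C1}$$
Identify the direct integral with $L^2(\mu)\otimes L^2(0,2\pi)$. For $f$ supported in $(0,2\pi)$ we have $Z\tau^{-j}f=e^{ij\alpha}\otimes f$, so $Z$ has dense range.

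By (C1), $Z$ is isometric on $C_c^\infty(\Sigma)$ exactly when (3.3) holds. Each such measure therefore gives a completion.

Conversely, take any completion, and let $T$ be given by Lemma 1 with $O=\Sigma$. Define the $G$-invariant forms
$$B_k(f_1,f_2)=\langle Tf_1,T\tau^{-k}f_2\rangle .$$

Use the coordinate $q=\tan(\beta/2)$ on $(-\pi,\pi)$, and multiply functions by $(d\beta/dq)^\lambda$. This identifies $L^2(-\pi,\pi)$ with $L^2(\mathbb R,dq)$ and preserves the form of (3.2).

A dilatation of $q$ followed by a rotation moves any compact subset of $(-\pi,\pi)$ into $\Sigma$. By (B3), $T$ is isometric on $C_c^\infty(-\pi,\pi)$. Hence $B_k$ is represented there by a bounded operator.

This operator commutes with translations and positive dilatations of $q$. It is thus a Fourier multiplier that is constant on each half-line, that is, a combination of the identity and the Hilbert transform:
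$$B_k(f_1,f_2)=c_k\langle f_1,f_2\rangle+d_k\ \mathrm{p.v.}\!\iint\frac{\overline{f_1(q_1)}f_2(q_2)}{q_1-q_2}\,dq_1dq_2 , \tag{C2}$$
for some constants $c_k$ and $d_k$.

Take functions with disjoint supports, and apply $g(q)=q/(1-tq)$ with small $t$. Since
$$g(q_1)-g(q_2)=(q_1-q_2)\sqrt{g'(q_1)g'(q_2)},$$
the integrand in (C2) acquires the factor $(g'(q_1)/g'(q_2))^{i\kappa}$. This factor is not identically one, because $\kappa\ne0$. Invariance forces $d_k=0$.

By rotation invariance, $B_k(f_1,f_2)=c_k\langle f_1,f_2\rangle$ whenever both supports lie in one open interval of length $2\pi$.

Now let $f_1$ and $f_2$ each be supported in an interval of length less than $\pi/2$. For some $k$, the supports of $f_1$ and $\tau^kf_2$ lie in one open interval of length $2\pi$. Then
$$\langle Tf_1,Tf_2\rangle=B_k(f_1,\tau^kf_2)=\sum_jc_j\langle f_1,\tau^jf_2\rangle , \tag{C3}$$
because the terms with $j\ne k$ vanish. A partition of unity extends the equality of the first and last expressions to all test functions.

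For a normalized $f$ with small support, $c_k=\langle Tf,U(z)^{-k}Tf\rangle$. By the spectral theorem, the $c_k$ are the moments of a unique probability measure $\mu$.

Comparison of (C1) and (C3) shows that $Tf\mapsto Zf$ extends to a unitary intertwiner. Since $T$ is isometric on $C_c^\infty(\Sigma)$, condition (3.3) holds. The moments are determined by the completion, so distinct measures give distinct completions. ∎

**Proof of Theorem 2(b).** On a half-line, $-i\,d/d\beta$ has unequal deficiency indices, so no essentially self-adjoint representation exists.

Let $\Sigma=(0,\ell)$ with $\ell$ finite, and let $\Omega$ be such a representation. Invariance under $d/d\beta$ gives $\Omega\subset C^\infty[0,\ell]$. The closure of $-i\,d/d\beta$ on $\Omega$ is self-adjoint, so it has a boundary condition $\psi(0)=e^{i\alpha}\psi(\ell)$. Invariance then gives $\Omega\subset\Omega_\alpha$.

Boundary values are continuous in the graph norm, and $\Omega$ is a core. Hence some $\psi\in\Omega$ has $\psi(0)\ne0$. Symmetry of the operator for $X=\cos\beta\,\partial_\beta$ requires
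$$\cos\ell\;|\psi(\ell)|^2=|\psi(0)|^2 .$$
Therefore $\ell\in2\pi\mathbb Z$.

For such $\ell$, the space $\Omega_\alpha$ consists of the restrictions of smooth quasi-periodic functions on $\mathbb R$. The unitary action (3.2) preserves it, so it is an integrable representation. A self-adjoint operator has no proper self-adjoint extension, so the closures on $\Omega$ and $\Omega_\alpha$ agree.

Finally, the spectrum of the rotation generator is $(2\pi\mathbb Z-\alpha)/\ell$, which determines $\alpha$. ∎

## APPENDIX D: ESSENTIAL SELF-ADJOINTNESS

We first recall, with proof, the sufficient half of the Povzner–Nelson criterion [16].

**Lemma 2.** *If almost every trajectory of $X$ in $\Sigma$ exists for all times, then $\hat J_X$ is essentially self-adjoint on $\Omega_c$.*

*Proof.* Let $\hat J_X^*u=\pm iu$, and fix $t\in\mathbb R$. The points whose trajectories exist up to time $t$ form an open set of full measure. Take $f\in\Omega_c$ supported in this set. Let $f_s$ be its transport for time $s$, using (3.2) and parallel transport in $L$.

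For $s$ between $0$ and $t$ we have $f_s\in\Omega_c$, $\|f_s\|=\|f\|$ and $\partial_sf_s=-i\hat J_Xf_s$. Hence $\partial_s\langle u,f_s\rangle=\mp\langle u,f_s\rangle$, and
$$|\langle u,f\rangle|\le e^{\pm t}\|u\|\,\|f\|.$$
Such $f$ are dense, so $\|u\|\le e^{\pm t}\|u\|$. Choosing the sign of $t$ gives $u=0$. ∎

**Proof of Theorem 3(a).** Cover $E$ by balls of radii $r_j<1$, with $\sum r_j^{n-1}$ arbitrarily small. In a bounded time, the flow of $X$ sweeps the $j$th ball through a volume at most $Cr_j^{n-1}$. Thus almost every trajectory on $S^n$ avoids $E$.

These trajectories lift for all times to the covering $\Sigma$, and Lemma 2 applies. Every essentially self-adjoint representation contains $\Omega_c$ and therefore has the same closures. ∎

**Proof of Theorem 3(b).** Suppose that all $\hat J_X$ are essentially self-adjoint on $\Omega_c$. Let $A_X$ be the generators of $\rho$ on $L^2(S^n)$. The spaces $(A_X\pm i)\Omega_c$ are dense in $\mathcal H$, so both resolvents $(A_X\pm i)^{-1}$ preserve $\mathcal H$. It follows that $\mathcal H$ is invariant under $\rho(G)$. Hence $\mathcal H=L^2(S^n)$, and $E$ has measure zero.

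Use stereographic coordinates with the point at infinity in $E$. There is a compact set $C\subset E\cap\mathbb R^n$ of dimension greater than $n-1$.

We use the Marstrand–Mattila projection theorem [17]: a Borel set in $\mathbb R^n$ of Hausdorff dimension greater than $n-1$ has a projection of positive measure on almost every hyperplane. Choose coordinates $q=(q_1,w)$ so that the projection $C'$ of $C$ along $q_1$ has positive measure.

For $w\in C'$ put $h(w)=\max\{q_1:(q_1,w)\in C\}$. This function is bounded and upper semicontinuous. Define
$$u(q_1,w)=\begin{cases}e^{-q_1},& w\in C',\ q_1>h(w),\\ 0,&\text{otherwise.}\end{cases}$$
Then $u$ is a nonzero element of $L^2(\Sigma)$.

Every $f\in\Omega_c$ vanishes at $(h(w),w)$. Integration by parts on each line gives $\langle u,-i\partial_1f\rangle=\langle iu,f\rangle$. Thus the translation generator has a nonzero deficiency vector, a contradiction. ∎

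**Proof of Theorem 4.** Write $Q=\{\omega_{n+1}=0\}$, and let $\Omega$ be an essentially self-adjoint representation.

The fields of $\mathfrak g$ span the tangent space at every point of $S^n$. By invariance, each $f\in\Omega$ belongs to all Sobolev spaces on both open hemispheres. It is therefore smooth up to $Q$ from each side, with boundary values $f^+$ and $f^-$.

For functions with this regularity,
$$\langle f_1,\hat J_Xf_2\rangle-\langle\hat J_Xf_1,f_2\rangle=i\int_QX^\perp\left(\overline{f_1^+}f_2^+-\overline{f_1^-}f_2^-\right), \tag{D1}$$
where $X^\perp=X(\omega_{n+1})$. The left side vanishes on $\Omega$.

*Step 1: the boundary values are related by a unitary operator.* The boost $X_0=\operatorname{grad}\omega_{n+1}$ has $X_0^\perp=1$ on $Q$. By (D1), $R:f^-\mapsto f^+$ is a well-defined isometry between subspaces of $L^2(Q)$.

Suppose $h\in L^2(Q)$ is orthogonal to all $f^-$. On the lower hemisphere put $u=\chi(\theta)h(w)$. Here $\theta$ is the latitude, $w\in Q$ labels the meridian, and $\chi$ is smooth, equals one at $\theta=0$, and vanishes near the pole. Put $u=0$ on the upper hemisphere.

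The field $X_0$ is tangent to the meridians. Integration along them shows that (D1), with $X=X_0$, remains valid when one or both arguments equal $u$. Consequently $u$ lies in the domain of $(\hat J_{X_0}|_\Omega)^*$.

This adjoint is self-adjoint. Taking $f_1=f_2=u$ in (D1) therefore gives $h=0$. The same argument applies to the upper hemisphere. Thus $R$ extends to a unitary operator on $L^2(Q)$.

*Step 2: the operator is a phase jump.* Rotations in the $(\omega_j,\omega_{n+1})$ planes have $X^\perp=\omega_j$. By (D1), $R$ commutes with multiplication by each $\omega_j$. These multiplications generate the maximal abelian algebra $L^\infty(Q)$. Hence $R$ is multiplication by a function $\phi$ of modulus one.

Let $O$ be the union of the sets $\{f^-\ne0\}$ over $f\in\Omega$. It is open, and it has full measure by Step 1. On $O$, the function $\phi$ has a smooth representative, given locally by $f^+/f^-$. Since $\Omega_c\subset\Omega$, the set $O$ contains $Q\setminus E$, and $\phi=1$ there.

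For a rotation $X$ tangent to $Q$, we have $(\hat J_Xf)^\pm=-iXf^\pm$. Applying (3.6) to $\hat J_Xf\in\Omega$ gives $X(\phi f^-)=\phi Xf^-$, so $X\phi=0$ on $O$. These rotations span the tangent spaces of $Q$. Thus $\phi$ is locally constant.

*Step 3: every phase jump gives exactly one representation.* Given $\phi$ on $O$, put $F=Q\setminus O$. Gluing the trivial bundles on the two hemispheres by $\phi$ gives a flat line bundle on $S^n\setminus F$.

Let $\Omega_\phi$ be its space of compactly supported smooth sections, regarded as functions on $\Sigma$. It contains $\Omega_c$. Since $F$ has zero $(n-1)$-dimensional measure, Theorem 3(a) shows that $\Omega_\phi$ is an essentially self-adjoint representation.

If $\Omega$ has the same phase jump, (D1) vanishes for $f_1\in\Omega$ and $f_2\in\Omega_\phi$. Hence
$$\hat J_X|_\Omega\subset(\hat J_X|_{\Omega_\phi})^* .$$
Both closures are self-adjoint, so they coincide.

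Conversely, suppose $\Omega_\phi$ and $\Omega_{\phi'}$ have the same closures. Then (D1) with $X=X_0$ vanishes between them. Density of the boundary values gives $\phi=\phi'$ almost everywhere.

*Step 4: integrability and uniqueness.* By Theorem 1, the only integrable representation is $\rho$. It has the core $C^\infty(S^n)$ and hence the phase jump $\phi=1$.

If $E$ has empty interior in $Q$, every component of $O$ meets $Q\setminus E$, and so $\phi=1$. Otherwise, choose a closed ball in $E$, assign any constant phase to its interior, and put $\phi=1$ outside it. This gives infinitely many distinct representations. ∎

## REFERENCES

[1] W. Piechocki, *Topology of spacetime and quantization of particle dynamics*, arXiv:gr-qc/0105005.

[2] G. Jorjadze and W. Piechocki, Phys. Lett. B **461** (1999) 183.

[3] G. Jorjadze and W. Piechocki, Phys. Lett. B **476** (2000) 134, arXiv:gr-qc/9912006.

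[4] W. Piechocki, *Quantization and spacetime topology*, arXiv:gr-qc/0210023.

[5] W. Piechocki, *Quantum particle on hyperboloid*, arXiv:gr-qc/0308030.

[6] H. Epstein and U. Moschella, *Topological surprises in de Sitter QFT in two-dimensions*, arXiv:1901.10874.

[7] A. Higuchi, L. Schmieding and D. Serrano Blanco, *Automorphic scalar fields in two-dimensional de Sitter space*, arXiv:2207.13202.

[8] A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986), Chap. VII.

[9] B. Fuglede, J. Funct. Anal. **16** (1974) 101.

[10] E. Nelson, Ann. Math. **70** (1959) 572.

[11] H. Reeh, J. Math. Phys. **29** (1988) 1535.

[12] P. Jorgensen and F. Tian, *Unbounded operators, Lie algebras, and local representations*, arXiv:1406.6966.

[13] R. S. Palais, *A Global Formulation of the Lie Theory of Transformation Groups*, Mem. Amer. Math. Soc. **22** (1957).

[14] K. P. Scannell, Comm. Anal. Geom. **7** (1999) 325.

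[15] L. Andersson, T. Barbot, F. Béguin and A. Zeghib, *Cosmological time versus CMC time II: the de Sitter and anti-de Sitter cases*, arXiv:math/0701452.

[16] A. Ya. Povzner, Sibirsk. Mat. Zh. **5** (1964) 377; E. Nelson, *Topics in Dynamics I: Flows* (Princeton University Press, 1969).

[17] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Chap. 9.
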